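\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}

\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Belyi}{Bely\u{\i}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
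\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gunder}{\underline{g}}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}

\title[Congruence quotients of triangle groups]{A short proof of the Clark--Voight theorem on congruence quotients of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Voight showed that a cocompact hyperbolic triangle group maps onto $\PSL_2$ or $\PGL_2$ of the residue field at each good prime of its invariant trace field. We give a short proof that uses no quaternion algebras or Shimura curves and quotes no classification of subgroups. Its key step is the triangle inequality on the $3$-sphere. The same lemmas determine exactly the field of moduli of every Galois \Belyi\ map with one of these groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Reduction modulo $p$ maps the modular group onto $\PSL_2(\F_p)$. The kernel uniformizes the curve $X(p)$, a Galois cover of the line with three branch points. Clark and Voight \cite{CV} extended this picture to hyperbolic triangle groups. For the modular group, surjectivity is evident from the elementary matrices. A cocompact triangle group has no nontrivial unipotent elements, and surjectivity has been proved instead by eliminating the other subgroups that could occur as the image.

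In this paper we show directly that unipotent elements must appear after reduction. One count of fixed points then identifies the image.

Recall that a \defi{\Belyi\ map} is a finite morphism $f\colon X\to\PP^1$ of smooth projective connected complex curves whose branch points lie in $\{0,1,\infty\}$. It is \defi{$G$-Galois} if it is Galois and its group has been identified with $G$.

\subsection*{Existence}

Write $\zeta_s=\exp(2\pi i/s)$ and $\lambda_s=\zeta_s+\zeta_s^{-1}$. Integers $2\leq a\leq b\leq c$ form a \defi{hyperbolic} triple if $1/a+1/b+1/c<1$. They determine two abelian number fields
\[ E(a,b,c)=\Q(\lambda_a,\lambda_b,\lambda_c,\lambda_{2a}\lambda_{2b}\lambda_{2c})\ \subseteq\ F(a,b,c)=\Q(\lambda_{2a},\lambda_{2b},\lambda_{2c}). \]

\begin{thma*}[Clark--Voight]
Suppose that $(a,b,c)$ is hyperbolic and that $\frakp\nmid abc$ is a prime of $E(a,b,c)$, with residue field $\F_\frakp$. Put $G=\PSL_2(\F_\frakp)$ if $\frakp$ splits completely in $F(a,b,c)$, and $G=\PGL_2(\F_\frakp)$ if it does not. Then some $G$-Galois \Belyi\ map $X(a,b,c;\frakp)\to\PP^1$ has ramification indices $(a,b,c)$.
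\end{thma*}

This is \cite[Theorem A]{CV}, with the primes above $2$ included. The variant \cite[Theorem 9.1]{CV} also allows $c=\infty$. It fails in a few cases, and Theorem \ref{cusps} proves it in all the others. (References to \cite{CV} are to the arXiv version.)

The proof takes three matrices in $\SL_2(\overline{\F}_p)$ with product $1$ and traces $-\lambda_{2a},-\lambda_{2b},-\lambda_{2c}$, and studies their projective image $G$ in three steps.
\begin{enumerate}
\item The order of $G$ is divisible by $p$. Otherwise the matrices lift to unitary matrices, and three arcs of lengths $\pi/a,\pi/b,\pi/c$ join antipodal points of the unit sphere.
\item Counting fixed points on the projective line gives $G=\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ for some $q$. One group, of order $60$ in characteristic $3$, has to be excluded by hand.
\item Applying Frobenius to the matrices identifies $q$ and decides between the two groups.
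\end{enumerate}
Beyond basic algebra and number theory, we use two textbook results: Riemann's existence theorem, and the lifting of representations of groups of order prime to $p$.

The proof in \cite{CV} constructs two quaternion orders, computes a discriminant, and embeds the triangle group in a normalizer. It then applies Macbeath's classification of trace triples \cite{Macbeath}, which rests on Dickson's list of subgroups \cite{Dickson}, and refers five exceptional triples to the theory of Shimura curves. Duque-Rosero and Voight \cite{DV} extend that argument to further primes. Explicit matrices were combined with Dickson's list by Sah \cite{Sah} and by Conder, Poto\v{c}nik, and \v{S}ir\'a\v{n} \cite{CPS}. Special cases are due to Lang, Lim, and Tan \cite{LLT} and to Marion \cite{Marion}. The main saving here is step (1): the dihedral, tetrahedral, octahedral, and icosahedral groups of order prime to $p$ need be neither classified nor examined. Step (3) replaces the quaternion orders.

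The ingredients have precedents. Lifting to characteristic zero is a standard way to study subgroups of order prime to $p$. The spherical inequality is classical, and is a rank two instance of the interlacing condition of Beukers and Heckman \cite{BH}. Step (2) is the modular case of Dickson's theorem, which we prove in full by Klein's method of counting; compare Valentini and Madan \cite{VM} and Faber \cite{Faber}. The closest treatment is that of Flavell \cite[\S 4]{Flavell}, which contains both the orbit length $m$ in \eqref{count} and the divisibility we draw from it. Our conclusion is shorter, because we read the field $\F_q$ off the multipliers of a point stabilizer and need no separate characterization of subfield subgroups.

\subsection*{Field of definition}

Let $q$ be a power of $p$, and let $f\colon X\to\PP^1$ be any $G$-Galois \Belyi\ map with $G=\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ and ramification indices $(a,b,c)$. Its \defi{fields of moduli} $M(X,f)$ and $M(X,f,G)$ are the fixed fields of the automorphisms of $\C$ that preserve its isomorphism class as a cover and as a $G$-Galois cover, respectively.

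Let $D_{p'}$ and $F_{p'}$ be the fields generated by the $\lambda_s$ and by the $\lambda_{2s}$, respectively, where $s\in\{a,b,c\}$ is prime to $p$. Lift the three monodromy generators to matrices in $\SL_2(\overline{\F}_p)$ with product $1$. Lift their eigenvalues to complex roots of unity $u_i^{\pm1}$ of order prime to $p$, and put
\[ E_f=D_{p'}(\tau_1\tau_2\tau_3),\qquad \tau_i=u_i+u_i^{-1}. \]
Finally, for odd $p$ put $p^*=(-1)^{(p-1)/2}p$.

\begin{thmb*}
We have $[E_f:D_{p'}]\leq 2$, and $E_f=D_{p'}$ if $a=2$ or $q$ is even. Let $r$ be the order of $\Frob_p$ on $F_{p'}$.
\begin{enumerate}
\item[(a)] If $G=\PSL_2(\F_q)$, then $q=p^r$. Otherwise $q^2=p^r$.
\item[(b)] The cover $f$ has a model over $M(X,f)$, and $M(X,f)=E_f^{\la\Frob_p\ra}$. In particular this field has degree at most $2$ over $D_{p'}^{\la\Frob_p\ra}$, and degree $1$ if $a=2$ or $q$ is even.
\item[(c)] The $G$-Galois cover $f$ has a model over $M(X,f,G)$, which is an extension of $E_f$ of degree at most $2$. It equals $E_f$ if $G=\PGL_2(\F_q)$, in particular if $q$ is even. If $q$ is odd, $G=\PSL_2(\F_q)$, and $p\mid abc$, then it equals $E_f(\sqrt{p^*})$ for odd $r$ and $E_f$ for even $r$.
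\end{enumerate}
\end{thmb*}

Parts (a) and (b) contain the corresponding parts of \cite[Theorem B]{CV}. Part (c) is stated there with $D_{p'}$ in place of $E_f$. The two versions agree when these fields are equal, and the examples in Section \ref{sec:examples} show that the replacement is necessary in general.

Part (a) goes back to Langer and Rosenberger \cite{LR}, and the Hurwitz case of (b) to Streit \cite{Streit}. Our proof applies the branch cycle lemma to the matrices instead of their projective images, so it needs no count of triples in conjugacy classes. Passing to a central extension in this way is the idea behind the lifting invariant of Fried and Serre \cite{SerreLift}. The third theorem of \cite{CV}, on composite level, was amended in \cite{CVerr} and is not considered here.

\subsection*{Organization}

Section \ref{sec:triples} contains the linear algebra, Section \ref{sec:count} the count of fixed points, and Section \ref{sec:hyp} the spherical argument. The theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:examples} gives examples.

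\section{Triples and trace fields} \label{sec:triples}

In this section, we attach two number fields to a triple of matrices and compute their residue fields.

Fix a prime $\frakP$ above $p$ in the ring of all algebraic integers in $\C$. Its residue field $k$ is an algebraic closure of $\F_p$. Let $\mu\subset\C^\times$ be the group of roots of unity of order prime to $p$. Reduction $u\mapsto\bar u$ is an isomorphism $\mu\to k^\times$. The abelian field $\Q(\mu)$ is unramified at $p$, and $\Frob_p(u)=u^p$ for $u\in\mu$. The residue degree at $p$ of a number field in $\Q(\mu)$ is the order of $\Frob_p$ on it.

A \defi{matrix triple} is $\gunder=(g_1,g_2,g_3)\in\SL_2(k)^3$ with $g_1g_2g_3=1$. It generates a finite group $\la\gunder\ra$, whose image in $\PGL_2(k)=\SL_2(k)/\{\pm1\}$ we denote by $G(\gunder)$. It is \defi{irreducible} if the $g_i$ have no common eigenvector, that is, if $G(\gunder)$ fixes no point of $\PP^1(k)$. If $g_i$ has eigenvalues $\bar u_i^{\pm1}$ with $u_i\in\mu$, we call $u_1,u_2,u_3$ \defi{parameters} of $\gunder$, and we put
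\[ t_i=\tr g_i\in k,\qquad \tau_i=\tau_i(\gunder)=u_i+u_i^{-1}\in\C. \]
Each of $t_i$ and $\tau_i$ determines the set $\{u_i^{\pm1}\}$, and so determines the other. Define
\[ E(\gunder)=\Q(\tau_1^2,\tau_2^2,\tau_3^2,\tau_1\tau_2\tau_3)\ \subseteq\ F(\gunder)=\Q(\tau_1,\tau_2,\tau_3). \]

The first lemma is classical.

\begin{lem} \label{normal}
Let $u_1,u_2,u_3\in\mu$.
\begin{enumerate}
\item[(a)] There is a matrix triple with these parameters.
\item[(b)] If none of the products $u_1^{\pm1}u_2^{\pm1}u_3^{\pm1}$ equals $1$, every such triple is irreducible.
\item[(c)] Irreducible triples with the same traces $t_1,t_2,t_3$ are simultaneously conjugate.
\item[(d)] If $\gunder$ is irreducible and $t_1,t_2,t_3\in\F_q$, then all traces of $\la\gunder\ra$ lie in $\F_q$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take
\begin{equation} \label{matrices}
g_1=\begin{pmatrix}\bar u_1&1\\0&\bar u_1^{-1}\end{pmatrix},\qquad
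g_2=\begin{pmatrix}\bar u_2&0\\w&\bar u_2^{-1}\end{pmatrix},\qquad g_3=(g_1g_2)^{-1}.
\end{equation}
Then $t_3=\bar u_1\bar u_2+(\bar u_1\bar u_2)^{-1}+w$, which has the required value for exactly one $w$. For (b), the eigenvalues of the $g_i$ on a common eigenvector would have product $1$.

For (c), choose an eigenvector of $g_1$ for $\bar u_1$ and one of $g_2$ for $\bar u_2^{-1}$. By irreducibility they form a basis in which $g_1$ is not diagonal. Rescaling one of them puts the triple in the form \eqref{matrices}. For (d), apply (c) to $\gunder$ and the triple obtained by raising all entries to the $q$th power.
\end{proof}

\begin{lem} \label{galois}
Let $\gunder,\gunder'$ be irreducible triples, and suppose that $\sigma\in\Gal(\Q(\mu)/\Q)$ satisfies $\tau_i(\gunder')=\sigma(\tau_i(\gunder))$ for all $i$. Then the images of $\gunder$ and $\gunder'$ in $\PGL_2(k)$ are simultaneously conjugate if and only if $\sigma$ is trivial on $E(\gunder)$.
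\end{lem}

\begin{proof}
By Lemma \ref{normal}(c), the images are conjugate exactly when $t_i'=\epsilon_it_i$ for signs $\epsilon_i$ with product $1$. If $p$ is odd, then $-1\in\mu$, and the condition reads $\sigma(\tau_i)=\epsilon_i\tau_i$. Such signs exist exactly when $\sigma$ fixes each $\tau_i^2$ and $\tau_1\tau_2\tau_3$. (If $\tau_i=0$, the sign $\epsilon_i$ may be chosen freely.)

If $p=2$, the condition is that $\sigma$ be trivial on $F(\gunder)$. In this case $\tau_i^2-2=\Frob_2(\tau_i)$, so $\Q(\tau_i^2)=\Q(\tau_i)$ and $E(\gunder)=F(\gunder)$.
\end{proof}

\begin{prop} \label{residue}
Suppose that $G=G(\gunder)$ is $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$. Then the residue field of $E(\gunder)$ at $\frakP$ is $\F_q$. That of $F(\gunder)$ is $\F_q$ if $G=\PSL_2(\F_q)$, and $\F_{q^2}$ otherwise.
\end{prop}

\begin{proof}
The triple is irreducible, since $\PSL_2(\F_q)$ fixes no point. Let $\varphi$ be the $p$th power map of $k$, acting on matrices entrywise. Then $\tau_i(\varphi^j\gunder)=\Frob_p^j(\tau_i)$. By Lemma \ref{galois}, $\Frob_p^j$ is trivial on $E(\gunder)$ if and only if $\varphi^j$ agrees on $G$ with conjugation by an element of $\PGL_2(k)$. This holds if $\varphi^j$ is trivial on $\F_q$. Conversely, it implies $\varphi^j(t)=\pm t$ for every $t\in\F_q$, since every such $t$ is a trace in $\SL_2(\F_q)$. A group is not the union of two proper subgroups, and $\varphi^j(1)=1$, so $\varphi^j$ is then trivial on $\F_q$. This proves the first claim.

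The $q$-power Frobenius now sends each $\tau_i$ to $\pm\tau_i$. It therefore has order at most $2$ on $F(\gunder)$, and order $1$ exactly when all $t_i\in\F_q$. If $G=\PSL_2(\F_q)$, then indeed $t_i\in\F_q$. Otherwise $G$ contains the class of $\left(\begin{smallmatrix}0&-\delta\\1&1\end{smallmatrix}\right)$ for a nonsquare $\delta\in\F_q$. Its lifts to $\SL_2(k)$ have traces $\pm\delta^{-1/2}\notin\F_q$, so some $t_i\notin\F_q$ by Lemma \ref{normal}(d).
\end{proof}

\section{Subgroups of order divisible by $p$} \label{sec:count}

In this section, we prove the one case of Dickson's theorem that we need. A nontrivial element of $\PGL_2(k)$ is conjugate either to $z\mapsto z+1$, with order $p$ and one fixed point, or to some $z\mapsto\alpha z$, with order prime to $p$ and two fixed points.

\begin{prop} \label{dickson}
Let $G\subset\PGL_2(k)$ be a finite group of order divisible by $p$ that fixes no point of $\PP^1(k)$. Then one of the following holds:
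\begin{enumerate}
\item[(i)] $G$ is conjugate to $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ for some power $q$ of $p$;
\item[(ii)] $p=2$ and $G$ preserves a pair of points;
\item[(iii)] $p=3$, $\#G=60$, and the order of each element divides $5$ or $6$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be the set of fixed points of the elements of order $p$ in $G$. A Sylow $p$-subgroup fixes exactly one point, namely the fixed point of a nontrivial central element. So $\Omega$ is a single orbit, of length $n>1$. Choose the coordinate $z$ so that $0,\infty\in\Omega$.

The stabilizer of $\infty$ consists of maps $z\mapsto\alpha z+\beta$. Its translations form an additive group $U\subset k$ of order $q>1$, and we rescale $z$ so that $1\in U$. Its multipliers $\alpha$ form a group $A\subset k^\times$ of order $d$. Now $A$ acts freely on $U\setminus\{0\}$ by multiplication, and $U$ acts freely on $\Omega\setminus\{\infty\}$. Writing $N=\#G$, we obtain
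\[ N=nqd,\qquad d\mid q-1,\qquad n=1+eq\quad\text{with }e\geq1. \]

Count the pairs $(h,z)$ with $1\neq h\in G$ and $h(z)=z$. There are $n(q-1)$ elements of order $p$, so there are $2(N-1)-n(q-1)$ pairs. The points of an orbit $O$ account for $N-\#O$ of them. Removing those of $\Omega$ leaves
\begin{equation} \label{count}
\sum_{O\neq\Omega}(N-\#O)=N-m,\qquad m=n(q-2)+2=q\bigl(1+e(q-2)\bigr).
\end{equation}
A nonzero term on the left is at least $N/2$, so there is at most one. Hence one orbit other than $\Omega$ has length $m$ (possibly $m=N$), and the rest have length $N$. Thus $m$ divides $N$, and so it divides $mqd-(q-2)N=2qd$. In other words,
\begin{equation} \label{divides}
1+e(q-2)\ \mid\ 2d\ \mid\ 2(q-1).
\end{equation}

If $q=2$, then $m=2$, which gives (ii). If $q>2$ and $e>1$, the first number in \eqref{divides} exceeds $q-1$, so all three are equal. Then $(e-2)(q-2)=1$, whence $q=e=3$, $d=2$, $n=10$, $m=12$, and $N=60$. All point stabilizers have order $6$, $5$, or $1$, which gives (iii).

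Finally, let $e=1$. Then $\Omega=U\cup\{\infty\}$, and $2d\geq q-1$ by \eqref{divides}. The additive span of $A$ is a field inside $U$ with at least $d+1>q/2$ elements, so $U=\F_q$. Thus $G$ preserves $\PP^1(\F_q)$ and lies in $\PGL_2(\F_q)$. It contains all $q^2-1$ elements of order $p$ in that group, and these generate $\PSL_2(\F_q)$. This gives (i).
\end{proof}

\section{Hyperbolic triples} \label{sec:hyp}

In this section, we derive both hypotheses of Proposition \ref{dickson} from hyperbolicity. We use the following standard fact \cite[\S 15.5, Proposition 43]{SerreRep}. If $H\subset\GL_2(k)$ is finite of order prime to $p$, then there is a representation $\pi_H\colon H\to\GL_2(\C)$ such that the eigenvalues of $\pi_H(h)$ are the lifts to $\mu$ of those of $h$, for every $h\in H$.

Let $(a,b,c)$ be hyperbolic with $p\nmid abc$, and put
\begin{equation} \label{params}
(u_1,u_2,u_3)=(-\zeta_{2a},-\zeta_{2b},-\zeta_{2c}).
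\end{equation}
These lie in $\mu$ even when $p=2$, because $(-\zeta_{2s})^s=1$ for odd $s$.

\begin{prop} \label{sphere}
A matrix triple $\gunder$ with parameters \eqref{params} is irreducible, and $p$ divides $\#G(\gunder)$.
\end{prop}

\begin{proof}
Irreducibility follows from Lemma \ref{normal}(b), since
\begin{equation} \label{irred}
u_1^{\pm1}u_2^{\pm1}u_3^{\pm1}=-\exp\bigl(\pi i(\pm1/a\pm1/b\pm1/c)\bigr)\neq1.
\end{equation}

Suppose that $p\nmid\#G(\gunder)$. Then $H=\la\gunder\ra$ also has order prime to $p$. Averaging a Hermitian form, we may take $\pi_H$ to be unitary. The matrix $h_i=-\pi_H(g_i)$ has eigenvalues $\zeta_{2s}^{\pm1}$, where $s=a,b,c$ for $i=1,2,3$. Hence $h_i+h_i^*=2\cos(\pi/s)$, and
\[ \operatorname{Re}\,\la h_iv,v\ra=\cos(\pi/s)\qquad\text{for every unit vector }v\in\C^2. \]
So $h_i$ moves every point of the unit sphere through the spherical distance $\pi/s$. But $h_1h_2h_3=-1$ moves every point through the distance $\pi$. The triangle inequality gives $\pi\leq\pi/a+\pi/b+\pi/c$, a contradiction.
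\end{proof}

\section{Proof of Theorems} \label{sec:proofs}

In this section, we prove Theorem A, extend it to triples with cusps, and prove Theorem B. By Riemann's existence theorem, generators of a finite group $G$ with orders $a,b,c$ and product $1$ are the monodromy of a $G$-Galois \Belyi\ map with ramification indices $(a,b,c)$.

\begin{proof}[Proof of Theorem \textup{A}]
Choose $\frakP$ above $\frakp$, and let $\gunder$ have parameters \eqref{params}. The eigenvalue ratios of the $g_i$ are $\bar\zeta_a,\bar\zeta_b,\bar\zeta_c$, so their images in $G(\gunder)$ have orders $a,b,c$. Since $\lambda_{2s}^2=\lambda_s+2$, we have $E(\gunder)=E(a,b,c)$ and $F(\gunder)=F(a,b,c)$. By Proposition \ref{sphere}, we may apply Proposition \ref{dickson} to $G(\gunder)$.

In case (ii), the generators have odd order and so fix both points of the pair. This contradicts irreducibility.

In case (iii), we have $a,b,c\in\{2,5\}$, so the triple is $(2,5,5)$ or $(5,5,5)$. Let $t\in k$ be the reduction of $-\lambda_{10}$. Then $t^2=1-t$ and $t^4=2$. A matrix $x\in\SL_2(k)$ of trace $\pm t^2$ has $\tr x^2=0$, so its image has order $4$, which (iii) forbids. By Cayley--Hamilton, the traces $T_j=\tr(g_1g_2^j)$ satisfy
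\begin{equation} \label{recur}
T_0=t_1,\qquad T_1=t_3,\qquad T_{j-1}+T_{j+1}=t_2T_j.
\end{equation}
Here $t_2=t_3=t$ and $t_1\in\{0,t\}$, so $T_{-2}=-tt_1-t^2=\pm t^2$. This excludes (iii).

After conjugation, therefore, $G(\gunder)$ is $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$. By Proposition \ref{residue}, $\F_q=\F_\frakp$, and the group is $\PSL_2(\F_\frakp)$ exactly when $\frakp$ has residue degree $1$ in $F(a,b,c)$. As $\frakp$ is unramified there, this means that it splits completely. Riemann's existence theorem now supplies the cover.
\end{proof}

\begin{rmk}
This cover is the congruence cover of \cite{CV}. That cover comes from reducing elements $\delta_a,\delta_b,\delta_c$ with traces $\lambda_{2a},\lambda_{2b},\lambda_{2c}$ and product $-1$. The reductions of their negatives form a matrix triple with parameters \eqref{params}, which is conjugate to $\gunder$ by Lemma \ref{normal}.
\end{rmk}

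We next allow infinite entries, with the conventions $1/\infty=0$, $\zeta_\infty=1$, and $\lambda_\infty=2$. See also \cite{LLT} and Takei \cite{Takei} for triples of this kind.

\begin{thm} \label{cusps}
Let $(a,b,\infty)$ be hyperbolic, with $2\leq a\leq b\leq\infty$, and let $\frakp$ lie over a prime $p$ dividing no finite entry. Then the conclusion of Theorem \textup{A} holds, with each ramification index $\infty$ replaced by $p$, except in the following cases, where it is false:
\begin{enumerate}
\item[(a)] $p=3$ and the triple is $(2,5,\infty)$;
\item[(b)] $p=2$ and the triple is $(3,3,\infty)$, or $(a,\infty,\infty)$ with $a\neq3$.
\end{enumerate}
\end{thm}

\begin{proof}
An irreducible triple contains no scalar matrix, so a parameter $\pm1$ gives an element of order $p$ in $G(\gunder)$. As above, it suffices to find an irreducible triple with the right orders and fields for which cases (ii) and (iii) do not occur.

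Let $p$ be odd. Use the parameters \eqref{params}, for which \eqref{irred} still holds. In case (iii), the finite entries lie in $\{2,5\}$. Moreover $G(\gunder)$ has an element of order $5$, whose lifts have traces outside $\F_3$, so some entry is $5$ by Lemma \ref{normal}(d). Apart from (a), two triples remain. For $(5,\infty,\infty)$ the traces are $(t,1,1)$, and \eqref{recur} gives $T_{-1}=-t^2$. For $(5,5,\infty)$, replace $u_2$ by $u_1^2$. This preserves the orders and the fields, and Lemma \ref{normal}(b) still applies. The traces become $(t,-1-t,1)$, and $T_2=-t^2$. In both cases (iii) is excluded.

Let $p=2$, and first let $b$ be finite. Unless $a=b=3$, we can choose $u_1,u_2$ of orders $a,b$ with $u_2\neq u_1^{\pm1}$. With $u_3=1$, the triple is irreducible by Lemma \ref{normal}(b), and all the fields in question equal $\Q(\lambda_a,\lambda_b)$. Case (ii) is excluded because $g_1,g_2$ have odd order. For $(3,\infty,\infty)$, use two transpositions in $\PSL_2(\F_2)\cong S_3$.

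It remains to check the failures. In (a), the group $\PSL_2(\F_9)$ is not a quotient of the $(2,3,5)$ triangle group, which has order $60$. For $(3,3,\infty)$, the group $S_3$ is not generated by elements of order $3$. For $(a,\infty,\infty)$, the monodromy group would be dihedral, of order $2a$ with $a\geq5$ odd or of order $4$. No group $\PSL_2(\F_{2^j})$ has such an order.
\end{proof}

For Theorem B we recall the usual description of covers; see Serre \cite[Chapters 6--8]{TGT} or Malle and Matzat \cite[Chapter I]{MM}. Write $\Gamma_K=\Gal(\Qbar/K)$. Let $\Pi$ be the geometric fundamental group of $\PP^1\setminus\{0,1,\infty\}$, based at $1/2$. It is the profinite completion of $\la\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3=1\ra$, and the fundamental group over a number field $K$ is $\Pi\rtimes\Gamma_K$. A $G$-Galois \Belyi\ map corresponds to a surjection $\rho\colon\Pi\to G$ up to conjugation in $G$, and the underlying cover corresponds to $\ker\rho$. Both correspondences respect the action of $\Gamma_\Q$.

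We use two further standard facts. The \defi{branch cycle lemma} says that $\sigma(\gamma_i)$ is conjugate in $\Pi$ to $\gamma_i^{\chi(\sigma)}$ for $\sigma\in\Gamma_\Q$, where $\chi$ is the cyclotomic character. Secondly, every automorphism of $\PSL_2(\F_q)$ is a field automorphism followed by conjugation in $\PGL_2(\F_q)$ \cite{SvdW}. The same then holds for $\PGL_2(\F_q)$, in which $\PSL_2(\F_q)$ is characteristic with trivial centralizer.

\begin{proof}[Proof of Theorem \textup{B}]
Let $\rho$ correspond to $f$, and lift $(\rho(\gamma_i))_i$ to a matrix triple $\gunder$. Let $s$ be the order of $\rho(\gamma_i)$. If $p\mid s$, then $s=p$ and $\tau_i=\pm2$. Otherwise one of $\pm u_i$ has order $2s$, so $\Q(\tau_i)=\Q(\lambda_{2s})$ and $\Q(\tau_i^2)=\Q(\lambda_s)$. Hence
\[ D_{p'}=\Q(\tau_1^2,\tau_2^2,\tau_3^2),\qquad E_f=E(\gunder),\qquad F_{p'}=F(\gunder). \]
It follows that $[E_f:D_{p'}]\leq2$. The two fields agree if $p=2$, since then $\Q(\tau_i^2)=\Q(\tau_i)$. They also agree if $p$ is odd and $a=2$, since then some $\tau_i=0$. Part (a) is Proposition \ref{residue}.

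Define $\tilde\rho\colon\Pi\to\la\gunder\ra$ by $\gamma_i\mapsto g_i$. For $\sigma\in\Gamma_\Q$, the triple $\gunder^\sigma=(\tilde\rho(\sigma\gamma_i))_i$ lifts $\rho\circ\sigma$. By the branch cycle lemma it has parameters $u_i^{\chi(\sigma)}=\sigma(u_i)$, so
\begin{equation} \label{action}
\tau_i(\gunder^\sigma)=\sigma(\tau_i).
\end{equation}
Note also that $\PP^1(\F_q)$ is the set of fixed points of the elements of order $p$ in $G$. So the normalizer of $G$ in $\PGL_2(k)$ is $\PGL_2(\F_q)$, and its centralizer is trivial.

We prove (b). The element $\sigma$ preserves $\ker\rho$ if and only if $\rho\circ\sigma$ and $\rho$ differ by an automorphism of $G$. This means that $\gunder^\sigma$ and $\varphi^j\gunder$ have conjugate images in $\PGL_2(k)$ for some $j$. By \eqref{action} and Lemma \ref{galois}, it is equivalent that $\sigma$ agree on $E_f$ with some $\Frob_p^j$. Thus $M(X,f)=E_f^{\la\Frob_p\ra}$. The Galois group of this field over $D_{p'}^{\la\Frob_p\ra}$ is a quotient of $\Gal(E_f/D_{p'})$, which gives the degree bounds. The open subgroup $\ker\rho\rtimes\Gamma_{M(X,f)}$ defines a model.

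We prove (c). By \eqref{action} and Lemma \ref{galois}, $\sigma$ lies in $\Gamma_{E_f}$ if and only if $\rho\circ\sigma=h_\sigma\rho h_\sigma^{-1}$ for some $h_\sigma\in\PGL_2(k)$. This element is unique and normalizes $G$, so we obtain a continuous homomorphism
\[ \Gamma_{E_f}\to\PGL_2(\F_q),\qquad\sigma\mapsto h_\sigma. \]
The field $M=M(X,f,G)$ is the fixed field of $\{\sigma:h_\sigma\in G\}$. Hence $M\supseteq E_f$ and
\[ [M:E_f]\leq[\PGL_2(\F_q):G]\leq2. \]
The map $(\gamma,\sigma)\mapsto\rho(\gamma)h_\sigma$ extends $\rho$ to a homomorphism $\Pi\rtimes\Gamma_M\to G$, which defines a model over $M$.

Finally, suppose that $q$ is odd, $G=\PSL_2(\F_q)$, and $p\mid abc$. We may assume that some $\rho(\gamma_i)$ is a translation $z\mapsto z+\beta$. By the branch cycle lemma, some element of the coset $Gh_\sigma$ conjugates it to $z\mapsto z+\chi(\sigma)\beta$. That element has the form $z\mapsto\chi(\sigma)z+\beta'$. Thus $h_\sigma\in G$ if and only if $\chi(\sigma)\bmod p$ is a square in $\F_q$. For even $r$ this always holds. For odd $r$ it holds exactly when $\sigma$ fixes $\sqrt{p^*}$.
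\end{proof}

\section{Examples} \label{sec:examples}

In this section, we illustrate the role of the field $E_f$. In all three examples $D_{p'}=\Q$.

\begin{exm}
Take $(a,b,c)=(3,4,6)$ and $p=5$. Then $E(a,b,c)=\Q(\sqrt6)$ and $F(a,b,c)=\Q(\sqrt2,\sqrt3)$, so Theorem A gives $G=\PGL_2(\F_5)$. By Theorem B, both fields of moduli equal $\Q(\sqrt6)$. This agrees with the equations computed in \cite[\S 10]{CV}. It shows that $M(X,f,G)$ can exceed $D_{p'}$ when $G=\PGL_2(\F_q)$.
\end{exm}

\begin{exm}
For a $\PSL_2(\F_7)$-Galois \Belyi\ map with indices $(3,4,7)$, the $\tau_i$ are $\pm1,\pm\sqrt2,\pm2$. Hence $M(X,f)=\Q(\sqrt2)$ and $M(X,f,G)=\Q(\sqrt2,\sqrt{-7})$. These are the fields suggested by the computations in \cite[\S 10]{CV}.
\end{exm}

\begin{exm}
Take $(a,b,c)=(3,3,4)$ and the prime of $\Q(\sqrt2)$ above $7$ at which $\sqrt2\equiv4$. Then $G=\PSL_2(\F_7)$ and $E_f=\Q(\sqrt2)$, and the traces are $(-1,-1,-4)$. Complex conjugation $\sigma$ inverts the standard loops $\gamma_1,\gamma_2$ about $0$ and $1$. By Cayley--Hamilton, the matrix $h=g_1g_2-g_2g_1$ satisfies $g_ihg_i=h$ for $i=1,2$, and
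\[ \det h=4-t_1^2-t_2^2-t_3^2+t_1t_2t_3=3\in\F_7. \]
So $h$ represents $h_\sigma$. Since $3$ is not a square modulo $7$, we have $h_\sigma\notin G$. Therefore $M(X,f,G)$ is quadratic over $E_f$ and has degree $4$ over $D_{p'}$.
\end{exm}

\end{document}
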